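\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathcal T}
\newcommand{\tr}{\operatorname{tr}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\begin{document}
\title{Rigid folding and branch counting for periodic triangulated origami}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A flat sheet with a doubly periodic pattern of triangular panels is expected, by a count of constraints, to roll into a two-parameter family of cylinders. The count does not apply at the unfolded state. There the equations degenerate to a system of quadrics, and it has been unclear whether this system has real solutions, how many it has, and whether they lead to actual motions.

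For an arbitrary periodic triangulation, we prove that the sheet folds rigidly, and that it can be rolled about every direction in its plane. There is also a motion compatible with any prescribed choice of which vertices pop up and which pop down. No genericity is needed.

For a generic triangulation with $N$ vertices per cell, under two combinatorial hypotheses, we count the motions. For all but finitely many directions of the axis there are exactly $2^N$, one for each choice of pops. The proofs combine degree theory with the isoperimetric inequality at each vertex and a Gauss--Bonnet identity for the whole cell.
\end{abstract}

\section{Introduction}

Many deployable structures and mechanical metamaterials are made by folding a flat sheet along a periodic pattern of creases. In the standard idealization the panels are rigid and the creases are hinges. Deciding whether a given crease pattern can move at all is difficult in general \cite{ADH}. The familiar tessellations that do move fall roughly into two classes:
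\begin{enumerate}
\item[(i)] patterns such as the Miura-ori, which are overconstrained and move because of special relations between their angles; and
\item[(ii)] triangulated patterns, which are believed to move whatever their geometry.
\end{enumerate}
This paper concerns the second class.

The belief goes back to Tachi \cite{Tachi}, who counted two degrees of freedom and found that the folded states are cylindrical. McInerney, Chen, Theran, Santangelo and Rocklin \cite{MCTSR} explained the count by a duality between folding motions and self-stresses. They also examined the unfolded state, where the linearized equations lose rank. There they obtained one quadratic equation per vertex and bounded the number of solutions by B\'ezout's theorem. They pointed out that only real solutions matter, regarded the existence of these as dependent on the geometry of the creases, and computed examples.

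A count of equations cannot settle the matter. A real algebraic set may be a single point although its complexification has positive dimension, and a solution of the quadratic approximation need not extend to a motion. Two questions therefore remain:
\begin{enumerate}
\item[(a)] Can every periodic triangulation be folded, starting from the flat state, and about which axes can it be rolled?
\item[(b)] In how many ways?
\end{enumerate}
We answer (a) in full and (b) for generic patterns. Precise statements are in Section~\ref{sec:results}. In brief:
\begin{itemize}
\item \emph{For an arbitrary pattern}, the sheet can be rolled about every direction. It also has a motion for each prescription of ``up'' or ``down'' at the $N$ vertices of a cell.
\item \emph{For a pattern that cannot fold without curling}, even to second order, all solutions of the quadratic system are real and all are tangent to motions. They form $2^N$ two-dimensional cones, one for each prescription.
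\item \emph{For a generic pattern}, under mild combinatorial hypotheses, these cones are distinct, and exactly $2^N$ motions roll the sheet about a typical axis.
\end{itemize}

Several ingredients come from earlier work. The quadratic form at a vertex has Lorentzian signature, so a folded vertex pops either up or down; see Kapovich and Millson \cite{KM}, Abel et al.\ \cite{Abel}, and Chen and Santangelo \cite{CS}. The last authors studied finite triangulations with four boundary vertices. They used the B\'ezout bound, and gave evidence that the branches are labelled by the pops. We take this labelling from them. The link between the compatibility of neighboring cells and the vanishing of Gaussian curvature appears in \cite{Tachi,MCTSR}. Periodic folding without curvature is studied by means of symmetry in \cite{Cheng}.

Our main step is to deform the equation at each vertex into a linear one, through equations that give the vertex nonpositive curvature. Gauss--Bonnet excludes solutions on a subspace of codimension two throughout this deformation. A degree argument then produces a solution for every choice of pops. Since this supplies as many solutions as B\'ezout's theorem allows, there are no others.

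\subsubsection*{Notation and conventions}
We identify $\R^2$ with $\R^2\times\{0\}\subset\R^3$. The vertical unit vector is $\nu$, the projection onto $\R^2$ is $\pi$, and $x^\perp=\nu\times x$. The rotation with rotation vector $a$ is $\exp(a)$. A \emph{direction} is a line through the origin of $\R^2$, represented by a unit vector. Constants in $O(\cdot)$ and $\lesssim$, and the meaning of ``small'', may depend on the crease pattern.

\subsection{Folded States and the Small-Slope Approximation}

Let $\Lambda$ be a lattice with basis $\lambda_1,\lambda_2$ and cell area $A=\det(\lambda_1,\lambda_2)>0$. Let $\T$ be a $\Lambda$-invariant, locally finite, face-to-face tiling of the plane by triangles. Write $V$ and $E$ for the sets of orbits of vertices and edges. If $|V|=N$, then $|E|=3N$ by Euler's formula.

A periodic assignment of fold angles is a vector $\theta\in\R^E$, with valleys counted as positive. At a vertex $v$, let $t_1,\dots,t_d$ be the outward unit vectors along the edges, in counterclockwise order, and let $\theta_1,\dots,\theta_d$ be their angles. The panels fit together exactly when
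\begin{equation}\label{closure}
R_v(\theta):=\exp(\theta_1t_1)\cdots\exp(\theta_dt_d)=I\qquad\text{for all }v\in V;
\end{equation}
see \cite{BH}. We call a solution a \emph{state}, and write $\mathcal C$ for the set of states. A \emph{motion} is an analytic path $\theta:[0,\tau_0)\to\mathcal C$ with $\theta(0)=0$ and $\theta(\tau)\neq0$ for $\tau>0$. An edge is \emph{unfolded} if its angle is zero, and a vertex is unfolded if all its edges are. As in \cite{Tachi,MCTSR}, an infinite rolled sheet may overlap itself. Any given bounded part of it is embedded when $\theta$ is small.

A state determines a map $y:\R^2\to\R^3$ that is isometric on each face. We normalize it to be the identity on one face $f_0$. Then
\[
y(x+\lambda_i)=\Gamma_i\,y(x),\qquad \Gamma_i(z)=\exp(\omega_i)z+b_i,
\]
where the rigid motions $\Gamma_1,\Gamma_2$ commute. For small $\theta$ the vectors $\omega_1,\omega_2$ are small and parallel, so the linear map $\omega:\R^2\to\R^3$ with $\omega\lambda_i=\omega_i$ has rank at most one. If $\omega=0$, the sheet stays near a plane. Otherwise the $\Gamma_i$ are screw motions with a common axis, and the sheet winds around that axis, turning by the angle $|\omega\lambda|$ along the vector $\lambda$. We say that the state \emph{rolls about} the direction $\xi$ if $\omega\ne0$ and $\omega\xi=0$.

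Put $L_v(\theta)=\theta_1+\dots+\theta_d$. The vertex pops down if $L_v>0$ and up if $L_v<0$. Given $s\in\{\pm1\}^V$, we say that $\theta$ has \emph{type $s$} if
\[
s_vL_v(\theta)\ge0\qquad\text{for all }v\in V.
\]
We will see that in a small state $L_v$ vanishes only at unfolded vertices.

We next expand \eqref{closure}. Write the rotation vector of $R_v$ as $P_v+K_v\nu$, with $P_v\in\R^2$. Reflection in the plane shows that $P_v$ is odd and $K_v$ is even in $\theta$. The Baker--Campbell--Hausdorff formula then gives
\begin{equation}\label{expand}
P_v=\sum_i\theta_it_i+O(|\theta|_v^3),\qquad K_v=Q_v+O(|\theta|_v^4),\qquad
Q_v:=\frac12\sum_{i<j}\theta_i\theta_j\det(t_i,t_j),
\end{equation}
where $|\theta|_v$ is the norm of $(\theta_1,\dots,\theta_d)$. The solutions of the linearized equations form the space
\[
U=\Big\{\theta\in\R^E:\ \sum_i\theta_it_i=0\text{ at every vertex}\Big\}.
\]

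Each $\theta\in U$ corresponds to a continuous piecewise affine height function $u$, unique up to affine functions. Its gradients $g_1,\dots,g_d=g_0$ on the faces around a vertex satisfy $g_i-g_{i-1}=\theta_it_i^\perp$. In these terms
\begin{equation}\label{area}
Q_v=\frac12\sum_i\det(g_{i-1},g_i)
\end{equation}
is the signed area of the polygon of gradients. This is the Gaussian curvature at $v$ in the small-slope approximation.

Since $\theta$ is periodic, $\nabla u(x+\lambda)=\nabla u(x)+B\lambda$ for some matrix $B=B(\theta)$. Computing $u(x+\lambda_1+\lambda_2)$ in both orders shows that $B$ is symmetric. Hence, up to an affine function,
\begin{equation}\label{param}
u(x)=\tfrac12\,x\cdot Bx+w(x)\quad\text{at the vertices, with $w$ periodic.}
\end{equation}
Conversely, every symmetric $B$ and periodic $w$ give an element of $U$, which vanishes only if $B=0$ and $w$ is constant. Thus $\dim U=N+2$. The matrix $B$ is the average curvature of the sheet.

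A \emph{mode} is a nonzero $\eta\in U$ with $Q_v(\eta)=0$ for all $v$. It is \emph{planar} if $B(\eta)=0$. By \eqref{expand}, if nonzero states $\theta^n$ tend to $0$, then every limit of $\theta^n/|\theta^n|$ is a mode.

\subsection{Statement of Results}\label{sec:results}

Our first result holds for every crease pattern.

\begin{theorem}[Existence]\label{thm:exist}
Let $\T$ be any periodic triangulation and let $s\in\{\pm1\}^V$.
\begin{itemize}
\item[(i)] There is a motion of type $s$.
\item[(ii)] If no planar mode has type $s$, then for every direction $\xi$ there is a motion of type $s$ that rolls about $\xi$.
\item[(iii)] The hypothesis of (ii) always holds when $s$ is constant. In particular, every periodic triangulation can be rolled about every direction.
\end{itemize}
\end{theorem}

\begin{remark}\textbf{Physical interpretation:}
Although each hinge has a fixed direction, a periodic mesh of rigid triangles forbids no axis of bending. This is a statement about the exact equations \eqref{closure}, for small but finite angles. Part (i) allows some vertices to stay unfolded, so different types may be realized by the same motion. This cannot be avoided: a vertex of degree three never folds.
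\end{remark}

When there are no planar modes we can classify all the modes.

\begin{theorem}[Classification]\label{thm:class}
Suppose that $\T$ has no planar mode.
\begin{itemize}
\item[(i)] For each $s$ and each direction $\xi$ there is exactly one mode $\eta(s,\xi)$ of type $s$ with $B\xi=0$ and $|\tr B|=1$. It depends continuously on $\xi$. Its trace is independent of $\xi$, and is positive for exactly half of the types. Every mode is a positive multiple of some $\eta(s,\xi)$.
\item[(ii)] Every motion of type $s$ that rolls about $\xi$ leaves the flat state in the direction of $\eta(s,\xi)$. In particular, every mode is tangent to a motion.
\item[(iii)] If $\eta(s,\xi)$ has no unfolded vertex, then near $0$ the states of type $s$ that roll about $\xi$ form a single analytic arc, along which $\mathcal C$ is a smooth surface.
\end{itemize}
\end{theorem}

For the last result, fix the lattice and the combinatorics of $\T$, and vary the positions of the $N$ vertices. \emph{Generic} means outside the zero set of a nonzero polynomial in these positions. A \emph{loop} is an edge joining a vertex to one of its translates. A \emph{separating triangle} is a cycle of three edges in the plane that does not bound a face. We say that $\T$ has \emph{simple quotient} if it has no loops and no vertex is adjacent to two different vertices of the same orbit.

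\begin{theorem}[Generic patterns]\label{thm:generic}\
\begin{itemize}
\item[(i)] If at most one orbit of vertices carries loops, then for generic positions there is no planar mode. If two orbits carry loops, there is a planar mode for all positions.
\item[(ii)] Suppose that $\T$ has simple quotient and no separating triangle, and that the positions are generic. Then for all but finitely many directions $\xi$, the states near $0$ that roll about $\xi$ form exactly $2^N$ disjoint analytic arcs, one of each type. Every edge is folded along each of these arcs.
\end{itemize}
\end{theorem}

\begin{remark}\textbf{Comparison with earlier counts:}
The numerical examples in \cite{MCTSR} have one quadrilateral face per cell, and the number of branches there depends on the geometry. This is consistent with our results. Fusing two triangles selects the pairs $(s,\xi)$ for which one component of $\eta(s,\xi)$ vanishes, and the number of such pairs can vary. The count becomes independent of the geometry when one fixes the axis instead.
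\end{remark}

\begin{remark}\textbf{Limitations:}
All our results are local near the flat state, and we do not estimate how far a motion continues. Separating triangles must be excluded in Theorem~\ref{thm:generic}(ii), since the sheet inside such a triangle cannot fold \cite{Connelly}. We do not know whether the assumption of a simple quotient can be replaced by the hypothesis of part (i). Theorems \ref{thm:exist} and \ref{thm:class} use neither assumption.
\end{remark}

\section{Arbitrary Crease Patterns}

\subsection{A Single Vertex}

Part (a) of the following lemma is the isoperimetric inequality for the polygon of gradients, and expresses the Lorentzian signature found in \cite{KM,CS}. The weights in part (b) are Floater's mean value weights \cite{Floater}.

\begin{lemma}\label{lem:vertex}
Let $\theta_1,\dots,\theta_d$ be real numbers, not all zero, with $\sum\theta_it_i=0$. Let $u$ be the corresponding height function on the faces around $v$.
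\begin{itemize}
\item[(a)] $Q_v<L_v^2/(4\pi)$.
\item[(b)] $L_v=\sum_im_i\,(u(v_i)-u(v))$, where the $v_i$ are the neighbors of $v$ and the weights $m_i>0$ depend only on $\T$.
\item[(c)] If an open sector at $v$ of angle greater than $\pi$ contains no folded edge, then $Q_v<0$.
\end{itemize}
\end{lemma}

\begin{proof}
Near $v$ write $u-u(v)=r\varphi(\psi)$ in polar coordinates, and let $\psi_i$ be the polar angle of $t_i$. Then $\varphi''+\varphi=\sum\theta_i\delta_{\psi_i}$. Moreover $\det(g_{i-1},g_i)=\theta_i\,g_{i-1}\cdot t_i=\theta_i\varphi(\psi_i)$. Therefore
\[
L_v=\int_0^{2\pi}\varphi,\qquad Q_v=\frac12\int_0^{2\pi}\big(\varphi^2-\varphi'^2\big).
\]
Wirtinger's inequality gives $Q_v\le L_v^2/(4\pi)$. Equality would make $\varphi''+\varphi$ a constant, which is impossible. This proves (a).

On a face with angle $\alpha_i=\psi_{i+1}-\psi_i<\pi$, the integral of $\varphi$ equals $\tan(\alpha_i/2)\,(\varphi(\psi_i)+\varphi(\psi_{i+1}))$. Since $\varphi(\psi_i)=(u(v_i)-u(v))/|v_i-v|$, this proves (b).

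In case (c), subtract an affine function so that $u$ vanishes on the sector. Then $\varphi\not\equiv0$ is supported in an interval of length less than $\pi$, so $\int\varphi'^2>\int\varphi^2$.
\end{proof}

Put $\ell_v=L_v/(2\sqrt\pi)$, and define $\sigma_v=(\ell_v^2-Q_v)^{1/2}$ on $U$. By (a), $\sigma_v$ is a seminorm that vanishes exactly when $v$ is unfolded. A nonzero $\eta\in U$ is a mode of type $s$ if and only if $\ell_v(\eta)=s_v\sigma_v(\eta)$ for all $v$.

We also need a nonlinear version of $\sigma_v$. By (a), if $C_0$ is large, the quadratic form $\ell_v^2-Q_v+C_0|\sum\theta_it_i|^2$ is positive definite in $(\theta_1,\dots,\theta_d)\in\R^d$. By \eqref{expand}, the function
\begin{equation}\label{sigmatilde}
\tilde\sigma_v:=\big(\ell_v^2-K_v+C_0|P_v|^2\big)^{1/2}
\end{equation}
is then well defined and continuous for small $\theta$, and comparable to $|\theta|_v$. It differs by $O(|\theta|_v^3)$ from the norm defined by that quadratic form. On states $\tilde\sigma_v=|\ell_v|$, so $L_v$ vanishes only at unfolded vertices, as claimed earlier.

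\subsection{The Sum Rule}

The equations \eqref{closure} are not independent, and we need their dependence in an exact form. Fix $v_0\in V$ and let
\[
M=\{\theta\text{ small}:\ P_v(\theta)=0\text{ for all }v\ne v_0\}.
\]
The vectors $\sum_i\theta_it_i$ add up to zero over $v\in V$, because each edge contributes twice with opposite signs. The linearization of the $2N-2$ equations defining $M$ therefore has kernel $U$, and its rank is $3N-(N+2)=2N-2$. Hence $M$ is an analytic manifold with tangent space $U$ at $0$.

We extend $\Gamma_1,\Gamma_2$ to angles that need not form a state. A \emph{path} will be a sequence of faces in which consecutive faces share an edge. For a path $\gamma$, let $Y_\gamma$ be the ordered product of the rotations through the angles $\theta_e$ about the edges it crosses. Each edge is oriented so that the face being entered lies to its left. Fix paths $\gamma_i$ from $f_0$ to $f_0+\lambda_i$, and set
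\[
\Gamma_i(z)=Y_{\gamma_i}(z+\lambda_i)=\exp(\omega_i)z+b_i .
\]
For states this agrees with the earlier definition. In general $\omega_i=O(|\theta|)$ and $b_i=\lambda_i+O(|\theta|)$.

Define a $2\times2$ matrix $\tilde B(\theta)$, not necessarily symmetric, by $\tilde B\lambda_i=(\pi\omega_i)^\perp$. To first order, $\omega_i$ is the sum of the vectors $\theta_et_e$ along $\gamma_i$, and $B\lambda_i$ is the sum of the vectors $\theta_et_e^\perp$. So the differential of $\tilde B$ at $0$ agrees with $B$ on $U$.

\begin{lemma}[Sum rule]\label{lem:sum}
Let $\theta\in M$ be small and put $\kappa=\sum_v|K_v(\theta)|$. Then
\begin{equation}\label{sumrule}
|P_{v_0}|\lesssim|\theta|\,\kappa,\qquad\Big|\sum_vK_v-A\det\tilde B\Big|\lesssim|\theta|\,\kappa .
\end{equation}
In particular, $\theta$ is a state if and only if $\kappa=0$. In that case $\det\tilde B=0$ and $\ker\tilde B=\ker\omega$.
\end{lemma}

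\begin{proof}
Write $\rho_v=P_v+K_v\nu$ and $\rho=\sum_v|\rho_v|$. Consider the closed path $\gamma$ that follows $\gamma_1$, then $\gamma_2+\lambda_1$, then $\gamma_1+\lambda_2$ backwards, and then $\gamma_2$ backwards. By periodicity, $Y_\gamma=\Gamma_1\Gamma_2\Gamma_1^{-1}\Gamma_2^{-1}$.

The path $\gamma$ is also a product of finitely many conjugates of circuits around single vertices. It bounds a chain that covers the torus $\R^2/\Lambda$ with degree one, so each orbit of vertices is encircled once in total. Each conjugated circuit contributes a rotation about a point in a fixed bounded set, with rotation vector $\pm\rho_v+O(|\theta||\rho_v|)$. Thus $Y_\gamma$ has translation part $O(\rho)$ and rotation vector $\sum_v\rho_v+O(|\theta|\rho)$.

The rotation vector of the commutator of $\exp(\omega_1)$ and $\exp(\omega_2)$ is $\omega_1\times\omega_2+O(|\theta||\omega_1\times\omega_2|)$. Indeed, for unit quaternions, $q_1q_2-q_2q_1$ is twice the cross product of their vector parts. Comparing the two expressions gives
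\begin{equation}\label{rot}
|\omega_1\times\omega_2|\lesssim\rho,\qquad \sum_v\rho_v=\omega_1\times\omega_2+O(|\theta|\rho).
\end{equation}

Next evaluate $\Gamma_1\Gamma_2=Y_\gamma\Gamma_2\Gamma_1$ at the origin. We obtain
\[
(\exp(\omega_1)-I)\,b_2-(\exp(\omega_2)-I)\,b_1=O(\rho).
\]
The exponential series gives $(\exp(a)-I)b=a\times c$ with $c=b+O(|a||b|)$. Hence
\[
\omega_1\times c_2-\omega_2\times c_1=O(\rho),\qquad c_i=\lambda_i+O(|\theta|).
\]
Let $n=\nu+O(|\theta|)$ be the unit vector along $c_1\times c_2$. Taking scalar products with $c_1$ and $c_2$ shows that $\omega_i\cdot n=O(\rho)$. Therefore
\[
n\times(\omega_1\times\omega_2)=(n\cdot\omega_2)\,\omega_1-(n\cdot\omega_1)\,\omega_2=O(|\theta|\rho),
\]
and so $\pi(\omega_1\times\omega_2)=O(|\theta|\rho)$.

The horizontal part of \eqref{rot} now reads $P_{v_0}=O(|\theta|\rho)$. Since $\rho\le\kappa+|P_{v_0}|$, it follows that $\rho\lesssim\kappa$ for small $\theta$. The vertical part of \eqref{rot} gives the second estimate in \eqref{sumrule}, because $(\omega_1\times\omega_2)\cdot\nu=A\det\tilde B$.

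Finally, if $\kappa=0$ then $\rho=0$. The image of $\omega$ then lies in $n^\perp$, on which $\pi$ is injective. Hence $\ker\tilde B=\ker\omega$.
\end{proof}

The terms of second order in \eqref{sumrule} give
\begin{equation}\label{GB}
\sum_vQ_v(\eta)=A\det B(\eta)\qquad\text{for all }\eta\in U.
\end{equation}
In particular, every mode has $\det B=0$.

\subsection{Existence of Motions}

\begin{proof}[Proof of Theorem \ref{thm:exist}]
Choose Cartesian coordinates in which $\xi=(0,1)$; for part (i) the choice is arbitrary. We will produce states arbitrarily close to $0$ with the required properties. This is enough, since these properties define semianalytic sets. By the curve selection lemma \cite{Loj}, a point in the closure of a semianalytic set is the initial point of an analytic path that otherwise lies in the set.

\medskip
\noindent{\it Step 1: A family of equations.}
Define
\[
\beta=(B_{11}-B_{22},\,2B_{12}):U\to\R^2,\qquad U_b=\beta^{-1}(b).
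\]
The map $\beta$ is onto, so $\dim U_0=N$. We have
\begin{equation}\label{trace}
4\det B=(\tr B)^2-|\beta|^2 .
\end{equation}
The function $\tilde\beta=(\tilde B_{11}-\tilde B_{22},2\tilde B_{12})$ on $M$ has differential $\beta$ at $0$. By the inverse function theorem there is an analytic chart $\Theta$, from a neighborhood of $0$ in $U$ onto one in $M$, such that
\[
\Theta(\eta)=\eta+O(|\eta|^2),\qquad\tilde\beta(\Theta(\eta))=\beta(\eta).
\]
For $t\in[0,1]$, define maps into $\R^V$ by
\[
F^t_v(\eta)=\ell_v(\eta)-ts_v\sigma_v(\eta),\qquad
G^t_v(\eta)=\ell_v(\Theta(\eta))-ts_v\tilde\sigma_v(\Theta(\eta)).
\]
The map $F^t$ is Lipschitz and positively homogeneous of degree one, and $G^t=F^t+O(|\eta|^2)$. If $G^t(\eta)=0$, then \eqref{sigmatilde} shows that at $\theta=\Theta(\eta)$,
\begin{equation}\label{neg}
K_v=C_0|P_v|^2-(1-t^2)\,\tilde\sigma_v^2\qquad\text{for all }v.
\end{equation}

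For $t=1$, \eqref{neg} and Lemma~\ref{lem:sum} give $\kappa\lesssim|\theta|^2\kappa^2$, and so $\kappa=0$. Thus \emph{small zeros of $G^1$ give states of type $s$}.

\medskip
\noindent{\it Step 2: There are no zeros on $U_0$ when $t<1$.}
Suppose first that $\eta\in U_0$ and $F^t(\eta)=0$. Then $Q_v=-(1-t^2)\sigma_v^2$ for all $v$, while $\sum_vQ_v\ge0$ by \eqref{GB} and \eqref{trace}. So every $\sigma_v$ vanishes, and $\eta=0$. In particular, the linear map $F^0:U_0\to\R^V$ is invertible.

Now let $\eta\in U_0$ be small, with $G^t(\eta)=0$, and put $\theta=\Theta(\eta)$. Since $\tilde\beta(\theta)=0$, we have $\det\tilde B=\tilde B_{11}^2\ge0$. Lemma~\ref{lem:sum} gives $\sum_vK_v\ge-C|\theta|\kappa$. By \eqref{neg} and the same lemma, the positive parts satisfy $K_v^+\le C_0|P_v|^2\lesssim|\theta|\kappa$. Hence
\[
\kappa=2\sum_vK_v^+-\sum_vK_v\lesssim|\theta|\kappa .
\]
This forces $\kappa=0$ once $|\eta|$ is below a threshold that is independent of $t$. Then all $P_v$ vanish. By \eqref{neg} all $\tilde\sigma_v$ vanish, and so $\eta=0$.

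\medskip
\noindent{\it Step 3: Proof of (i).}
For small $r>0$, consider the $N$-dimensional hemisphere
\[
D_r=\{\eta\in U:\ |\eta|=r,\ \beta(\eta)\in[0,\infty)\times\{0\}\}.
\]
Its boundary is the sphere of radius $r$ in $U_0$. Let $t<1$. By Step 2, $G^t$ is homotopic to $G^0$ on this sphere through maps without zeros. For small $r$, $G^0$ is in turn homotopic in this sense to the invertible linear map $F^0$. So the degree is $\pm1$, and $G^t$ has a zero in $D_r$.

Letting $t\to1$ and using the compactness of $D_r$, we find a zero of $G^1$ in $D_r$. By Step 1 it gives a nonzero state of type $s$, of size comparable to $r$.

\medskip
\noindent{\it Step 4: Proof of (ii).}
A nonzero $\eta\in U_0$ with $F^1(\eta)=0$ is a mode of type $s$. It has $\det B=0$ and $\beta=0$, so it is planar by \eqref{trace}. By hypothesis there is no such mode. Thus $F^t$ has no zero on $U_0\setminus\{0\}$ for any $t\in[0,1]$. Homogeneity and the Lipschitz bound then give
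\begin{equation}\label{proper}
|F^t(\eta)|\ge c|\eta|-C|\beta(\eta)|\qquad(\eta\in U,\ 0\le t\le1),
\end{equation}
with $c>0$.

Let $|b|=1$. By \eqref{proper}, the degree of $F^1$ on a large ball in the affine space $U_b$ equals that of $F^0$, which is $\pm1$. Every zero of $F^1$ in $U_b$ has $\tr B=\pm1$, by \eqref{trace}. So the degree is a sum $d_++d_-$, where $d_\pm$ is the degree on the part of the ball where $\pm\tr B>0$. Identify the spaces $U_b$ by means of a linear right inverse of $\beta$. Homotopy invariance shows that $d_\pm$ does not depend on the unit vector $b$.

Choose $\varepsilon\in\{\pm1\}$ with $d_\varepsilon\ne0$, and take $b=(\varepsilon,0)$. The zeros of $F^1$ in $U_b$ with $\tr B=\varepsilon$ have $B_{11}=\varepsilon$. As $r\to0$, the maps $\eta\mapsto r^{-1}G^1(r\eta)$ converge to $F^1$ uniformly on bounded sets. For small $r$ they therefore have zeros $\eta_r\in U_b$, with $\eta_r$ bounded and $B_{11}(\eta_r)\to\varepsilon$.

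The state $\Theta(r\eta_r)$ has type $s$. It satisfies $\tilde B_{12}=0$ and, for small $r$, $\tilde B_{11}\ne0$. Since $\det\tilde B=0$, we also have $\tilde B_{22}=0$. Thus $\tilde B\ne0$ and $\tilde B\xi=0$. By Lemma~\ref{lem:sum}, the state rolls about $\xi$.

\medskip
\noindent{\it Step 5: Proof of (iii).}
A planar mode has a periodic height function $u$. Suppose that $L_v\ge0$ for all $v$. By Lemma~\ref{lem:vertex}(b), if $u$ attains its maximum at a vertex, it attains it at all the neighbors as well. So $u$ is constant, a contradiction. The case $L_v\le0$ follows by changing signs.
\end{proof}

\section{Crease Patterns Without Planar Modes}\label{sec:class}

We use two standard facts about polynomial equations over $\C$.
\begin{itemize}
\item[(A)] The intersection of $N$ quadrics in $\C P^N$ has at most $2^N$ irreducible components, of all dimensions together \cite[Example 8.4.2]{Fulton}.
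\item[(B)] Let $z$ be an isolated zero of a polynomial map $\C^N\to\C^N$. Its multiplicity is the number of preimages near $z$ of a small regular value, and it equals one exactly when the Jacobian at $z$ is invertible. The multiplicity is at least the product of the orders of vanishing of the components at $z$ \cite[Corollary 12.4]{Fulton}.
\end{itemize}

\begin{lemma}\label{lem:bezout}
Suppose that $\T$ has no planar mode, and let $b\in\R^2\setminus\{0\}$. Then all complex zeros of $Q=(Q_v)_{v\in V}$ on the complexification of $U_b$ are real. For each $s$ there is exactly one zero of type $s$. At a zero without unfolded vertices, the Jacobian of $Q|_{U_b}$ is invertible.
\end{lemma}

\begin{proof}
By scaling we may take $|b|=1$. The estimate \eqref{proper} now holds for every $s$.

The critical values of $Q$ on the complexification of $U_b$ lie in a proper algebraic subset of $\C^V$. So there is a sequence of regular values $\delta\to0$ with all $\delta_v>0$. For each $s$, the map with components
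\[
\ell_v-s_v\sqrt{\sigma_v^2+\delta_v}
\]
differs from $F^1$ by a bounded amount. It therefore has degree $\pm1$ on large balls of $U_b$, and so has a zero $\eta^s(\delta)$. This zero satisfies $Q_v=\delta_v$ and $s_vL_v>0$ for all $v$.

We have found $2^N$ distinct, isolated solutions of the $N$ quadratic equations $Q=\delta$. By (A) there are no other complex solutions, and there are none at infinity. Consequently $|Q(\eta)|\ge c|\eta|^2-C$ on the complexification of $U_b$, and $Q$ has finitely many zeros there. By (B), a zero of multiplicity $m$ is the limit of $\eta^s(\delta)$ for exactly $m$ of the types $s$. Here we pass to a subsequence along which all $\eta^s(\delta)$ converge. In particular, every zero is real, and every type is the type of some zero.

Let $\eta$ be a zero, and let $Z\subset V$ be its set of unfolded vertices. For $v\notin Z$ we have $L_v(\eta)\ne0$, so $\eta$ has exactly $2^{|Z|}$ types. Only for these can $\eta^s(\delta)$ converge to $\eta$. Hence $m\le2^{|Z|}$.

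On the other hand, $Q_v$ vanishes to second order at $\eta$ when $v\in Z$, since it is a quadratic form in the angles at $v$. By (B), $m\ge2^{|Z|}$. So equality holds, and $\eta^s(\delta)\to\eta$ for \emph{every} type $s$ of $\eta$. Two zeros of the same type must therefore coincide. If $Z$ is empty, then $m=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:class}]
(i) For $|b|=1$, let $\eta^s_b$ be the zero of type $s$ given by Lemma~\ref{lem:bezout}. It is bounded by \eqref{proper}, so its uniqueness implies that it is continuous in $b$. By \eqref{trace} its trace is $\pm1$, and hence is a constant $\varepsilon(s)$.

Thus $B(\eta_b^s)=\varepsilon(s)\,n\otimes n$, where $n=(\cos\alpha,\sin\alpha)$ and $b=\varepsilon(s)(\cos2\alpha,\sin2\alpha)$. As $b$ goes once around the circle, the kernel of this matrix takes each direction exactly once. This defines $\eta(s,\xi)$. Every mode has $|\beta|=|\tr B|\ne0$, so it is a positive multiple of some $\eta_b^s$. Finally, $\eta^{-s}_{-b}=-\eta^s_b$, so $\varepsilon(-s)=-\varepsilon(s)$.

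(ii) Let $\theta^n\to0$ be states of type $s$ that roll about $\xi$. Then $\tilde B(\theta^n)\xi=0$. Every limit of $\theta^n/|\theta^n|$ is therefore a mode of type $s$ with $B\xi=0$. By (i) it is a positive multiple of $\eta(s,\xi)$. Motions with these properties exist by Theorem~\ref{thm:exist}(ii).

(iii) Take $\xi=(0,1)$ and $b=(\varepsilon(s),0)$. A state that rolls about $\xi$ has $\tilde\beta=(\tilde B_{11},0)$. By the proof of (ii), the small states of type $s$ that roll about $\xi$ have the form $\Theta(r\eta)$, where $r>0$ is small and $\eta\in U_b$ is close to $\eta(s,\xi)$. They solve
\[
r^{-2}K_v(\Theta(r\eta))=0,\qquad v\in V.
\]
The left side is analytic in $(r,\eta)$ and equals $Q_v(\eta)$ at $r=0$. By Lemma~\ref{lem:bezout} and the implicit function theorem, the nearby solutions form a single analytic curve $\eta=\eta(r)$.

Conversely, for small $r>0$ the points $\Theta(r\eta(r))$ are states, by Lemma~\ref{lem:sum}. They have type $s$, and they roll about $\xi$ as in Step 4 above. Along this arc the $N$ functions $K_v$ have independent differentials on the $(N+2)$-dimensional manifold $M$. Their common zero set, which is $\mathcal C$, is therefore a smooth surface there.
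\end{proof}

\section{Generic Crease Patterns}

In this section $\T$ is a combinatorial object: a simplicial triangulation of the plane with a periodic action of $\Lambda$. A \emph{placement} $p$ assigns a position to each vertex, with $p(v+\lambda)=p(v)+\lambda$. It need not be an embedding. If no face is degenerate, a function on the vertices has a gradient on each face, and \eqref{area} defines $Q_v$. Using \eqref{param}, we see that the $Q_v$ are rational in $p$ and quadratic in $(B,w)$. They also make sense for complex values of these variables.

Let $\mathcal P$ be the open set of real placements that realize $\T$ as a tiling. We use the periodic version of Tutte's theorem \cite{DF,GGT}; see also \cite{EL}.
\begin{itemize}
\item[(T)] A simple, $3$-connected, $\Lambda$-periodic plane graph with bounded faces and finitely many orbits has a $\Lambda$-periodic straight-line drawing with the same oriented faces, in which every face is a strictly convex polygon.
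\end{itemize}
In particular, $\mathcal P$ is never empty.

\subsection{Absence of Planar Modes}

The argument is an induction by vertex splitting, a familiar device in rigidity theory \cite{Whiteley}.

\begin{proof}[Proof of Theorem \ref{thm:generic}(i)]
The translates of a loop form a family of parallel straight lines, whose vertices all belong to one orbit. If two orbits carry loops, the two families cannot meet. They are therefore parallel, and they alternate. Giving the angle $1$ to one family and $-1$ to the other defines a planar mode.

Now suppose that at most one orbit carries loops. Call a placement with nondegenerate faces \emph{tight} if every complex periodic $u$ with $Q(u)=0$ is constant. The equations are homogeneous in $u$ modulo constants, so tightness is a Zariski open condition on $p$. It suffices to find one tight placement. We use induction on $N$, the case $N=1$ being trivial. Note that for periodic $u$ and any placement,
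\begin{equation}\label{zero}
\sum_vQ_v(u)=0,
\end{equation}
because the two ends of an edge contribute opposite terms to \eqref{area}.

\medskip
\noindent{\it Step 1: Contracting an edge.}
Let $N\ge2$. We choose an edge $xy$ such that $y$ carries no loop and $xy$ lies on no separating triangle.

If there is no separating triangle, take $x$ in the orbit that carries loops, or anywhere if there are no loops. Take $y$ to be a neighbor of $x$ in a different orbit.

Otherwise fix a placement in $\mathcal P$, and let $\Delta$ be a separating triangle of least area. Take $y$ inside $\Delta$, and let $x$ be any neighbor of $y$. Two triangles whose sides are edges are either nested or have disjoint interiors. Hence a vertex in the interior of $\Delta$ has no other translate in the closed triangle $\Delta$. So $y$ carries no loop. By minimality, $y$ lies on no separating triangle.

In both cases, $y$ is not adjacent to both $x+\lambda$ and $x-\lambda$ for any nonzero $\lambda\in\Lambda$. Otherwise these two edges would form a simple closed curve winding twice around the cylinder $\R^2/\mathbb Z\lambda$.

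Delete $y$, and triangulate the resulting hole by the diagonals from $x$. Do the same at all translates of $y$; the holes do not overlap. No new edge duplicates an old one, since $xy$ lies on no separating triangle. No two new edges have the same endpoints, by the previous paragraph. We obtain a simplicial periodic triangulation $\T'$ with $N-1$ orbits.

In the first case, any new loop is at the orbit of $x$. In the second case there is no new loop, because two translates of $x$ in $\Delta$ are corners of $\Delta$ and so are already adjacent. The induction hypothesis therefore applies to $\T'$.

\medskip
\noindent{\it Step 2: Splitting the vertex.}
Let $xya$ and $xyb$ be the two faces at $xy$. Neither $a$ nor $b$ is a translate of $y$. The points $x,a,b$ are not collinear for generic placements of $\T'$. This is clear unless all three lie in one orbit. In that case $xa$ and $xb$ are loops, and collinearity would force $a=x+\lambda$ and $b=x-\lambda$, which we have excluded.

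Choose a tight placement of $\T'$ with $x,a,b$ not collinear, and identify the vertices with their positions. Choose a vector $d$ parallel to neither $a-x$ nor $b-x$, and place $y$ at $x+\epsilon d$. We claim that this placement of $\T$ is tight for small $\epsilon>0$. Call the translates of $xya$ and $xyb$ \emph{thin}. As $\epsilon\to0$, the other faces converge to the faces of $\T'$.

If the claim fails, there are nonconstant periodic solutions $u_\epsilon$ along a sequence $\epsilon\to0$. Normalize them by $u_\epsilon(x)=0$ and
\[
|u_\epsilon(y)|/\epsilon+\max_{v\in\T'}|u_\epsilon(v)|=1.
\]
Along a subsequence, $u_\epsilon\to u$ on the vertices of $\T'$ and $u_\epsilon(y)/\epsilon\to z$. On faces that are not thin, the gradients converge to those of $u$. On $xya$ they converge to the vector $g_a$ determined by
\[
g_a\cdot d=z,\qquad g_a\cdot(a-x)=u(a)-u(x).
\]
The limit $g_b$ on $xyb$ is determined in the same way.

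Consider a vertex in neither of the orbits of $x$ and $y$. Its limiting polygon of gradients is the polygon of $u$ in $\T'$, with copies of $g_a$ or $g_b$ possibly inserted. An inserted $g_a$ is collinear with its two neighbors in the polygon, since all three have the same scalar product with $a-x$. The same holds for $g_b$. So the insertions do not change the area. Hence $u$ satisfies $Q_v(u)=0$ in $\T'$ at all these vertices. By \eqref{zero} it does so at $x$ as well. Tightness gives $u=0$.

The only thin faces at $y$ are $xya$ and $xyb$. The gradients on the other faces at $y$ now tend to zero. The equation at $y$ therefore gives $\det(g_a,g_b)=0$. But $g_a$ and $g_b$ are $z$ times fixed nonzero vectors, perpendicular to $a-x$ and $b-x$ respectively. These vectors are independent, so $z=0$. This contradicts the normalization.
\end{proof}

\subsection{Every Edge Folds}

The idea is that an unfolded sector at a folded vertex must be convex, by Lemma~\ref{lem:vertex}(c). An edge that stayed unfolded for generic placements would force some sector to be convex in every realization of $\T$. The next lemma rules this out.

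\begin{lemma}\label{lem:reflex}
Suppose that $\T$ has simple quotient and no separating triangle. Let $S$ be a sector at a vertex $v$, bounded by two different edges $va$ and $vb$, with at least one edge in its interior. Then some placement in $\mathcal P$ gives $S$ an angle greater than $\pi$.
\end{lemma}

\begin{proof}
If no edge at $v$ lies outside the closure of $S$, then the complement of $S$ is the corner of one face, and any placement in $\mathcal P$ will do. Otherwise delete those edges and their translates. The faces at $v$ outside $S$ merge into one face $H$, bounded by a simple cycle of length at least four.

Since the quotient is simple, different translates of $H$ have disjoint closures. Suppose that a remaining triangle shares two vertices $z,z'$ with $H$. If one of them is $v$, the other is $a$ or $b$, and $zz'$ is a side of $H$. If neither is $v$, then $vzz'$ is a cycle of three edges, and so bounds a face of $\T$. We cannot have $\{z,z'\}=\{a,b\}$, since there are edges at $v$ both inside and outside $S$. Hence $zz'$ is again a side of $H$. It also follows that no triangle shares three vertices with $H$.

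So any two faces of the new graph are disjoint, or meet in one vertex, or meet in one edge. Such a plane graph is $3$-connected: a cut set of at most two vertices would give a separating closed curve that passes through at most two faces and meets the graph only at those vertices.

Draw this graph by (T), and restore the deleted edges as diagonals of the strictly convex polygon $H$ and its translates. This gives a placement in $\mathcal P$. The angle of $H$ at $v$ is less than $\pi$, so the angle of $S$ is greater than $\pi$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:generic}(ii)]
For $J\subset E$, let $\Sigma_J$ be the set of complex pairs $(p,b)$, with no degenerate face, for which $Q$ has a complex zero with $\beta=b$ and with all edges of $J$ unfolded. Here an edge is unfolded if the gradients on its two faces agree. By Chevalley's theorem $\Sigma_J$ is constructible. It is therefore either contained in a proper algebraic subset, or contains the complement of one. In the latter case call $J$ \emph{persistent}. The set $E$ is not persistent, since a function with no folded edge has $B=0$.

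Suppose that some nonempty $J$ is persistent, and choose a maximal one. Take $(p,b)\in\mathcal P\times\R^2$ outside a suitable proper algebraic subset. By part (i), there is no planar mode for $p$. By maximality, $Q$ has a zero with $\beta=b$ whose set of unfolded edges is exactly $J$. By Lemma~\ref{lem:bezout}, this zero is real.

Since $\emptyset\ne J\ne E$, some vertex $v$ has edges both in $J$ and outside $J$. At least two of its edges are folded, because $\sum\theta_it_i=0$. So there is a sector $S$ at $v$, bounded by two edges outside $J$, whose interior contains at least one edge and only edges of $J$. By Lemma~\ref{lem:vertex}(c), the angle of $S$ is at most $\pi$. This holds for a dense set of $p\in\mathcal P$, and by continuity for all $p\in\mathcal P$. That contradicts Lemma~\ref{lem:reflex}.

Hence no single edge is persistent. There is then a nonzero polynomial $h(p,b)$ that vanishes on $\Sigma_{\{e\}}$ for every $e\in E$. For generic $p\in\mathcal P$ there is no planar mode and $h(p,\cdot)\not\equiv0$. For such $p$, the values of $\beta$ on modes with an unfolded edge form a union of rays on which $h(p,\cdot)$ vanishes. There are only finitely many such rays.

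So for all but finitely many $\xi$, every edge is folded in each of the $2^N$ modes $\eta(s,\xi)$. Theorem~\ref{thm:class}(iii) gives exactly one arc of each type, and every state has a type. Near $0$, every edge is folded along each arc and no $L_v$ vanishes. Arcs of different types are therefore disjoint.
\end{proof}

\end{document}
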